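# Energy Bands and Level Spacings of Perturbed Minimal Models at High Energy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the high-energy level distribution of unitary minimal models on a circle of length $R$, perturbed by primary fields of dimension $\Delta<1/2$. No truncation is made, and the perturbation need not be integrable. At every fixed $R$, almost all high levels gather into narrow bands around the conformal levels. With a smooth unfolding, the spacing distribution therefore tends to $\delta(s)$, and is neither Poissonian nor GOE. For mass scale $m$ and dimensionless energy $E$, the bands persist up to $mR\sim E^{(1-\Delta)/(4-2\Delta)}$, apart from an arbitrarily small power of $E$. We compute their first-order width and limiting shape exactly from the braiding matrices. For the thermal tricritical Ising model, the kurtosis of the broadest bands is the fourth power of the golden ratio.

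## 1 Introduction

Level spacings are a standard test of integrability. One expects Poisson statistics for an integrable Hamiltonian and the statistics of the Gaussian orthogonal ensemble (GOE) for a generic one [1]. In interacting quantum field theory the evidence for this is numerical.

Brandino, Konik and Mussardo [2] applied the test to perturbed minimal models, using several thousand levels from the truncated conformal space approach (TCSA). They found the expected dichotomy. They also found a crossover in the system size: for $mR\lesssim10$ the statistics looked Poissonian whatever the perturbation.

Later studies found GOE statistics at weak coupling in other field theories [3,4] and examined how the crossover coupling scales [5]. Haehl and Rozali [6] recently studied the first-order bands into which the levels of a K3 sigma model split, and noted that these bands merge as the coupling grows. These results concern finite matrices. Analytic work on highly excited conformal states has addressed matrix elements [7], rather than eigenvalues at finite coupling.

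The aim of this paper is to find the high-energy level distribution of the untruncated Hamiltonians, for a class containing every tricritical and tetracritical example of [2]. There are three results.

1. The spectrum consists of separated bands when the parameter $\kappa\propto(mR)^{2-\Delta}E^{-(1-\Delta)/2}$ is small by any power of $E$ (Theorem 1). So the conformal regime does not end at a fixed value of $mR$, and every fixed volume enters it at high energy. The smoothly unfolded spacing distribution then collapses to $\delta(s)$.
2. The level density inside a band has an explicit scaling limit (Theorem 2).
3. As $R\to0$, a band formed from one module and split at first order has no GOE ramp, whether or not the perturbation is integrable (Proposition 1).

We do not determine the statistics at finite $R$ after unfolding on scales finer than a band.

The first two results are field-theoretic analogues of Weinstein's cluster theorem for Schrödinger operators on spheres [8]. The new ingredient is a bound on all moments of a primary field between conformal levels. It shows that, once a negligible fraction of states is removed, the perturbation couples any two relevant levels only weakly.

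The paper is organized as follows. Section 2 contains two general facts about degenerate levels. Section 3 derives the estimates on the minimal models. Section 4 proves the theorems and applies them to the models of [2].

## 2 Level spacing statistics near a degenerate level

As in [2], the normalized spacings of levels $E_1\le E_2\le\cdots$ are
$$s_i=(E_i-E_{i-1})\rho(E_i),$$
where $\rho$ is a density of states. Their distribution is denoted $g(s)$.

### 2.1 Counting the levels in a band

Let $H_0$ be bounded below, with discrete spectrum whose distinct points are at least $2y_0$ apart. Fix an eigenvalue $E$ with projection $P$, and put $J=1+|H_0-E|$. For $H=H_0+W$, define:

- $\mathcal N(x)$, the number of eigenvalues of $H$ below $x$;
- $\mathcal N_0$, the number of eigenvalues of $H_0$ below $E$;
- $\mathcal N_1(y)$, the number of eigenvalues below $y$ of $PWP$ on the range of $P$.

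Choose $\alpha>0$ so that $2\alpha(1+t)<t/2$ for all $t\ge2y_0$.

**Lemma 1.** *Suppose $W=W'+W''$, where $\pm W'\le\theta J$ with $\theta\le\alpha$, and $W''$ has rank at most $r$. Then for $|y|\le y_0$,*
$$\mathcal N_1(y-\theta^2/\alpha)-2r\le\mathcal N(E+y)-\mathcal N_0\le\mathcal N_1(y+\theta^2/\alpha)+2r .$$

*Proof.* Let $Q=1-P$. Since $J=1$ on the range of $P$,
$$2|\langle Qv,W'Pv\rangle|\le\alpha\|J^{1/2}Qv\|^2+\theta^2\alpha^{-1}\|Pv\|^2 .$$
Hence $H_0+W'$ lies between the two operators
$$(E+PW'P\pm\theta^2/\alpha)\ \oplus\ Q(H_0\pm2\alpha J)Q .$$
By the choice of $\alpha$, the second summand has exactly $\mathcal N_0$ eigenvalues below $E+y$. Apply the min–max principle. Restoring $W''$, both in $H$ and in $PWP$, changes each count by at most $r$. ∎

### 2.2 An example: product spectra

Suppose the level shifts are the eigenvalues of $A\otimes A$, where $A$ is Hermitian with nonzero eigenvalues $\alpha_1,\dots,\alpha_n$. Parity exchanges the two factors. The nonzero shifts $\alpha_i\alpha_j$ then form four sequences, according to their parity and their sign.

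In the variable $\log|\alpha_i\alpha_j|$, the spectral form factor is
$$K(t)=n^{-2}\sum_{k=1}^4|Z_k(t)|^2,\qquad Z_k(t)=\sum_{\text{sequence }k}|\alpha_i\alpha_j|^{it}.$$
For Poisson levels its connected part equals 1. For GOE levels with a smooth mean density, it is small when $1\ll t\ll n^2$.

**Proposition 1.** *Let $\omega(t)=t_1^{-1}(1-|t|/t_1)_+$ and $0<2nt_0\le t_1$. For every $A$,*
$$\int_{|t|>t_0}\omega(t)K(t)\,dt\ge\tfrac12(1-2nt_0/t_1)^2 .$$

*Proof.* Put $z_\pm=\sum_{\pm\alpha_i>0}|\alpha_i|^{it}$. Adding the two parities gives $z_+^2+z_-^2$ for positive shifts and $2z_+z_-$ for negative shifts. Therefore
$$2n^2K\ge|z_+^2+z_-^2|^2+4|z_+z_-|^2\ge(|z_+|^2+|z_-|^2)^2 .$$
The weight $\omega$ has mass 1 and a nonnegative Fourier transform, so $\int\omega\,(|z_+|^2+|z_-|^2)\ge n$. The interval $|t|\le t_0$ contributes at most $2t_0n^2/t_1$ to this integral. The Cauchy–Schwarz inequality completes the proof. ∎

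Taking $t_0=n^{1/2}$ and $t_1=n^{7/4}$ gives asymptotically at least half the Poisson value, long before the Heisenberg time $n^2$. For independent random factors, the loss of level repulsion in a tensor product was shown in [9].

## 3 Studying perturbed minimal models without truncation

### 3.1 The conformal minimal models

Consider the diagonal model $M_{p,p+1}$, with central charge $c$. Its Virasoro modules $\mathcal V_a$ have weights $h_a$, and $a=0$ is the vacuum. The modular matrix is $S$, and $d_a=S_{0a}/S_{00}$ are the quantum dimensions.

Rescale the circle to length $2\pi$ and drop the Casimir term. In units of $2\pi/R$, the Hamiltonian is
$$H=H_0+W,\qquad H_0=L_0+\bar L_0,\qquad W=\sum_i\lambda_iV_i,\qquad V_i=\int_0^{2\pi}\phi_i(x)\frac{dx}{2\pi}.$$
Here $\lambda_i=2\pi g_i(R/2\pi)^{2-\Delta_i}$, where $g_i$ are the physical couplings.

We assume $0<\Delta_i=2h_i<1/2$. The allowed fields are the order parameters $\phi_{r,r}$ with $2\le r\le p-1$. They include $\phi_{2,2}$ and $\phi_{1,2}=\phi_{p-1,p-1}$.

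Eigenvalues are counted at zero momentum. The conformal levels are $E=2(h_a+N)$, with projections $P_E$ and degeneracies $D(E)$. Distinct levels are at least $2y_0$ apart for some $y_0>0$. Let $n_a(E)$ be the dimension of the eigenspace $L_0=E/2$ in $\mathcal V_a$. Cardy's formula gives
$$n_a(E)\sim\text{const}\cdot d_aE^{-3/4}e^{\pi\sqrt{cE/3}},\qquad D(E)\asymp E^{-3/2}e^{2\pi\sqrt{cE/3}} .\tag{3.1}$$
It comes from the saddle point at $\beta_E=\pi\sqrt{c/3E}$ of the character $\chi_a(\beta)={\rm Tr}\,e^{-\beta(L_0-c/24)}$.

We use three standard facts about a primary field $\phi$ of weights $(h,h)$, with $\Delta=2h$.

**(i) Factorization** [10,11]. The structure constants can be chosen nonnegative, and
$$\phi(x)=\sum_{a,b}\psi_{ba}(x)\otimes\psi_{ba}(-x),\qquad\psi_{ba}(x)=e^{ixL_0}\psi_{ba}e^{-ixL_0}.$$
Here $\psi_{ba}$ is the chiral vertex operator from $\mathcal V_a$ to $\mathcal V_b$ at $z=1$, with primary matrix element $\sqrt{C_{ab\phi}}$. It is real, and $\psi_{ba}^\dagger=\psi_{ab}$.

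**(ii) Fusion and exchange** [10,11]. In this normalization the fusing matrices $F^{aa'}_{be}$ are orthogonal. Their vacuum column is
$$f_{ab}=F^{aa}_{b0}=\sqrt{d_b/(d_ad_\phi)}$$
when $b$ occurs in $\phi\times a$. We put $f_{ab}=0$ otherwise.

In plane coordinates, orthogonality isolates the vacuum channel. For $1<z<2$,
$$\sum_bf_{ab}\,\psi^{\rm pl}_{ab}(z)\psi_{ba}=\sum_{n\ge0}(z-1)^{n-2h}\,Y(\Psi_n,1).\tag{3.2}$$
The vector $\Psi_n\in\mathcal V_0$ has level $n$, and $Y$ denotes its vertex operator. Convergence of the four-point block gives $\|\Psi_n\|\le C^n$.

On the circle, for $0<x-y<2\pi$,
$$\psi_{ab}(x)\psi_{ba'}(y)=\sum_{b'}B^{aa'}_{bb'}\psi_{ab'}(y)\psi_{b'a'}(x),\qquad B=F\,{\rm diag}\big(e^{i\pi(h_e-2h)}\big)F^T .\tag{3.3}$$

**(iii) Modular covariance** [12]. A full torus correlator can be computed by slicing the torus along any primitive cycle. A chiral torus block is a linear combination, with constant coefficients, of the blocks in the dual channel.

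Below, $C$ and $\gamma$ denote positive constants depending only on the model and on the number of field insertions.

### 3.2 Energy bounds

The two lemmas of this subsection are auxiliary. The use of free fermions and of vacuum-channel positivity follows Wassermann [13]. The passage from global to local bounds by diffeomorphisms follows [14].

**Lemma 2.** *Let $\Pi_E$ be the projection onto $L_0\le E$, with $E\ge1$. Then $\|\Pi_E\psi_{ba}\Pi_E\|\le CE^h$. Moreover, for all $s>0$,*
$$\|e^{-sH_0}\phi(0)e^{-sH_0}\|\le Cs^{-\Delta}e^{-\gamma s}.\tag{3.4}$$

*Proof.* We first show that a vector $\Psi\in\mathcal V_0$ of level $n$ satisfies
$$\|\Pi_EY(\Psi,1)\Pi_E\|\le(CE)^n\|\Psi\|.\tag{3.5}$$
The coset construction [15] embeds $\mathcal V_0$ and every $\mathcal V_a$ isometrically in the Neveu–Schwarz Fock space of finitely many fermions $\xi$, shifting energies by a constant. So it suffices to prove (3.5) in that space.

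At weight $n$ it has an orthonormal basis of at most $C^n$ monomials. Each corresponds to a normal-ordered product of at most $2n$ fields
$$\partial^k\xi(1)/k!=\sum_r\binom{-r-1/2}{k}\xi_r,$$
whose weights $k+1/2$ add up to $n$. Between the projections only modes with $|r|\le E$ contribute, and the binomial coefficient is then at most $(E+1)^k$ in modulus. By the anticommutation relations, the creation and annihilation parts of each factor have norm at most $(CE)^{k+1/2}$. This gives (3.5).

Now take $v\in\Pi_E\mathcal V_a$ and $z=e^s$. Since $\psi^{\rm pl}(z)=z^{L_0-h}\psi\,z^{-L_0}$, equations (3.2) and (3.5) give
$$\sum_bf_{ab}\|e^{-sL_0/2}\psi_{ba}v\|^2\le Cs^{-2h}\sum_n(CsE)^n\|v\|^2 .$$
Choose $s$ to be a small constant times $1/E$. The coefficients $f_{ab}$ are positive, so the first claim follows.

For $s\le1$, (3.4) follows by summing over energy windows of width $1/s$. For $s\ge1$, use also $\langle0|\phi|0\rangle=0$ and the gap above the vacuum. ∎

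**Lemma 3.** *Let $V=\int\phi\,dx/2\pi$. For $0<l\le1/2$, we have $\pm V\le Cl^{-\Delta}(1+l^2H_0)$ as quadratic forms.*

*Proof.* For $0<\epsilon\le1$, let $Q_0$ project onto $\epsilon H_0\le1$, and let $Q_j$ project onto $2^{j-1}<\epsilon H_0\le2^j$. Lemma 2 gives
$$\|Q_j\phi(0)Q_k\|\le C\epsilon^{-\Delta}2^{\Delta\max(j,k)}.$$
Because $\Delta<1/2$, the sum $\sum_{j,k}2^{\Delta\max(j,k)-(j+k)/2}$ converges. Hence
$$\pm\phi(0)\le C\epsilon^{-\Delta}(1+\epsilon H_0).\tag{3.6}$$

Let $0<f\le1$ be smooth. Let $H[f]$ be the energy density smeared with $f$, normalized so that $H[1]=H_0-c/12$. Change the spatial coordinate by $dy/dx=\epsilon/f$, fixing $x=0$, with $\epsilon=2\pi/\int f^{-1}\le1$.

This diffeomorphism is unitarily implemented and preserves the smooth vectors. By the transformation laws of $\phi$ and of the stress tensor [14], it acts as
$$\phi(0)\mapsto(f(0)/\epsilon)^\Delta\phi(0),\qquad\epsilon\Big(H_0-\frac c{12}\Big)\mapsto H[f]+\frac c{6\pi}\int\big(\partial_x\sqrt f\big)^2 .$$
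So (3.6) becomes
$$\pm f(0)^\Delta\phi(0)\le C\Big(1+\frac c{12}+H[f]+\frac c{6\pi}\int\big(\partial_x\sqrt f\big)^2\Big).$$
Take $f=l^2+l\,b(x/l)^2$, where $0\le b\le1$ is a smooth bump supported in $[-1,1]$ with $b(0)=1$. Then $f(0)\ge l$, $\int f\le Cl^2$ and $\int(\partial_x\sqrt f)^2\le C$. Averaging over rotations proves the lemma. ∎

Thus $W$ has relative form bound zero. For all couplings, $H$ is self-adjoint and bounded below, with discrete spectrum. By min–max, its eigenvalues are the limits of the TCSA eigenvalues.

### 3.3 Moments of the perturbation

For a closed path of labels $\mathbf a=(a_0,\dots,a_m=a_0)$, define the torus block
$$\mathcal F_{\mathbf a}(x)={\rm Tr}\prod_{j=1}^me^{-\beta_j(L_0-c/24)}\psi_{a_{j-1}a_j}(x_j),\qquad{\rm Re}\,\beta_j>0,\quad\beta=\sum_j\beta_j .$$
Let $2\pi\ell$ be the length of the shortest period of the lattice $2\pi\mathbb Z+i\beta\mathbb Z$, and put $\Lambda={\rm Re}\,\beta/(2\pi\ell^2)$. Equivalently, $\Lambda$ is the largest imaginary part of a modular image of $i\beta/2\pi$. In particular $\Lambda\ge\sqrt3/2$.

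**Lemma 4.** *For ${\rm Re}\,\beta\le1$, uniformly in the $\beta_j$,*
$$\int_{[0,2\pi]^m}|\mathcal F_{\mathbf a}|\,d^mx\le C\ell^{-mh}\Lambda^{-m/2}e^{\pi c\Lambda/12}.$$

*Proof.* By (i), the full Euclidean correlator is $G=\sum_{\mathbf a}|\mathcal F_{\mathbf a}|^2$. Compute it by slicing along the shortest period. After rescaling by $\ell$, the torus is a cylinder of circumference $2\pi$ and length $2\pi\Lambda$, closed up with a twist.

The insertions cut this length into gaps $t_1,\dots,t_m$. Let $\rho_j$ be the smaller of the two gaps adjacent to insertion $j$. Attach $e^{-\rho_jH_0/4}$ to each side of that insertion and apply (3.4). At least half of every gap remains. The largest gap is at least $2\pi\Lambda/m$, so it supplies an operator of bounded trace norm. Therefore
$$|\mathcal F_{\mathbf a}|\le G^{1/2}\le C\ell^{-mh}e^{\pi c\Lambda/12}\prod_j\rho_j^{-h}e^{-\gamma\rho_j}.\tag{3.7}$$

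Since ${\rm Re}\,\beta\le1$, the shortest period is not $2\pi$. As $x_j$ runs over $[0,2\pi]$, the insertion therefore winds uniformly, a nonzero number of times, along the length of the cylinder. So we must average (3.7) over $m$ independent uniform points on a circle of length $2\pi\Lambda$. The case $m=1$ is immediate.

For $m\ge2$, the gaps have density $(m-1)!/(2\pi\Lambda)^{m-1}$ on their simplex. Call a gap *selected* if it realizes some $\rho_j$. Each gap is selected at most twice, and almost surely the largest is not selected. So the number $q$ of selected gaps satisfies $m/2\le q\le m-1$.

Each selected gap carries a weight $t^{-h}e^{-\gamma t}$ or its square, and both are integrable. A given selection pattern thus contributes $O(\Lambda^{-q})$. There are at most $2^m$ patterns. ∎

For real $\beta$ we have $\ell=\beta/2\pi$ and $\Lambda=2\pi/\beta$, so the bound reads
$$C\beta^{m(1/2-h)}e^{\pi^2c/6\beta}.\tag{3.8}$$

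The control parameter of the problem is
$$\kappa=\sum_i|\lambda_i|\,E^{(\Delta_i-1)/2}.$$

**Lemma 5.** *Let $E$ be a large conformal level. For every $n\ge1$, and all conformal levels $E',E''$ with $\min(E',E'')\le E+\sqrt E$, the Schatten norm satisfies*
$$\|P_{E''}WP_{E'}\|_{2n}\le C_n\,\kappa\,\big(E^{3/2}D(E)\big)^{1/2n}.$$

*Proof.* Taking adjoints, we may assume $E'\le E+\sqrt E$. Write $\psi_{ba}(x)=\sum_\nu e^{i\nu x}\psi_\nu$. Let $A$ be the block of $\psi_{ba}$ from $L_0=E'/2$ to $L_0=E''/2$.

In Lemma 4 take $m=2n$ and labels alternating between $a$ and $b$. Put $\beta_j=\beta_E/n$ on each $a$ segment, and let $\beta_j\to0$ on each $b$ segment. Fourier-project the insertions alternately on $\psi_\nu^\dagger$ and $\psi_\nu$, with $\nu=(E''-E')/2$. The result is a sum of nonnegative terms over the levels of $\mathcal V_a$. Keeping one term and using (3.8),
$$ {\rm Tr}(A^\dagger A)^n\le C\beta_E^{2n(1/2-h)}e^{\beta_EE'/2+\pi^2c/6\beta_E}\le CE^{n(h-1/2)}e^{\pi\sqrt{cE/3}} .$$
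The block $P_{E''}VP_{E'}$ is a sum of boundedly many operators $A\otimes A$, and $\|A\otimes A\|_{2n}=\|A\|_{2n}^2$. Now use (3.1) and sum over the perturbing fields. ∎

## 4 Level spacing results

### 4.1 Formation of bands

We use the notation of Section 2.1, with $P=P_E$ and $D=D(E)$. The *band at $E$* is the set of levels $E_i$ with $\mathcal N_0<i\le\mathcal N_0+D$.

**Theorem 1.** *Fix $0<\varepsilon<\delta$ and $k>0$. For all sufficiently large conformal levels $E$, all couplings with $\kappa\le E^{-\delta}$, and all $|y|\le y_0$,*
$$\mathcal N_1(y-\kappa^2E^\varepsilon)-DE^{-k}\le\mathcal N(E+y)-\mathcal N_0\le\mathcal N_1(y+\kappa^2E^\varepsilon)+DE^{-k}.$$
*All but $O(DE^{-k})$ levels of the band lie within $2\kappa E^\varepsilon$ of $E$. If $PWP=0$, they lie within $2\kappa^2E^\varepsilon$.*

*Proof.* Lemma 3 with $l=E^{-1/2}$ gives
$$\pm W\le C\kappa\,\Theta,\qquad\Theta=\sqrt E+H_0/\sqrt E .$$
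Consider three sets of conformal levels $E'$, together with the size of $\Theta/J$ on each:

| Set | Range | Bound on $\Theta/J$ |
|---|---|---|
| low | $E'\le E+\sqrt E$ | $C\sqrt E$ |
| high | $E'>E+\sqrt E$ | $C$ |
| very high (a subset of high) | $E'>2E$ | $C/\sqrt E$ |

It follows that the part of $J^{-1/2}WJ^{-1/2}$ joining high to high levels has norm at most $C\kappa$. The same holds for the parts joining low to very high levels.

There remain $O(E^2)$ blocks $P_{E''}WP_{E'}$ with $E',E''\le2E$, and Lemma 5 applies to each. Each therefore has at most $C_nE^{3/2-2n\varepsilon/3}D$ singular values above $\kappa E^{\varepsilon/3}$. Collect these singular components in a Hermitian operator $W''$. For $n$ large enough,
$$ {\rm rank}\,W''\le C_nE^{7/2-2n\varepsilon/3}D\le\tfrac12DE^{-k}.$$

What is left of each block has norm at most $\kappa E^{\varepsilon/3}$. Together these blocks contribute to $\|J^{-1/2}(W-W'')J^{-1/2}\|$ at most
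$$\kappa E^{\varepsilon/3}\sum_{E'\le2E}\frac1{1+|E'-E|}\le C\kappa E^{\varepsilon/3}\log E .$$
So Lemma 1 applies with $\theta=C\kappa E^{\varepsilon/3}\log E$. For large $E$ we have $\theta\le\alpha$ and $\theta^2/\alpha\le\kappa^2E^\varepsilon$, which gives the counting inequality.

The remaining statements follow from it, since $\|P(W-W'')P\|\le\kappa E^{\varepsilon/3}$. ∎

The decomposition of $W$ survives compression by any projection commuting with $H_0$. The theorem therefore holds in each symmetry sector, with the same absolute error. It also holds for the TCSA Hamiltonian, uniformly in any cutoff above $E$.

At fixed $R$ and $g_i$ we have $\kappa=O(E^{-1/4})$, so the hypothesis holds at all high levels. For a single perturbation, $|\lambda|\propto(mR)^{2-\Delta}$. The theorem then covers
$$mR\le E^{\zeta}\qquad\text{for every}\qquad\zeta<\zeta_c=\frac{1-\Delta}{2(2-\Delta)} .\tag{4.1}$$

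**Corollary.** *Let the unfolding density satisfy $0\le\rho\le CD(E)$ within distance $y_0$ of each conformal level $E$. Under the hypotheses of Theorem 1, the fraction of the band with $s_i>s$ is*
$$O(\kappa E^\varepsilon/s+E^{-k}).$$
*In particular, at any fixed $R$ and couplings, $g(s)\to\delta(s)$ at high energy.*

*Proof.* The levels within $2\kappa E^\varepsilon$ of $E$ are consecutive, and their normalized spacings sum to at most $4C\kappa E^\varepsilon D$. Apply Markov's inequality. The bands exhaust the spectrum, so the distribution over all levels below a growing energy has the same limit. ∎

The condition on $\rho$ covers the Cardy density. At fixed couplings it also covers the exact density averaged over any window of fixed length.

### 4.2 The shape of a band

Take a single perturbation $W=\lambda V$. Let $\mathcal A$ be the set of modules with $h_a\equiv E/2\pmod1$, and define
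$$w(E)=\frac{\Gamma(h)}{2\sqrt\pi\,\Gamma(h+\frac12)}\Big(\frac{3E}c\Big)^{(\Delta-1)/2}.$$

Consider fusion paths $\mathbf b=(b_0,\dots,b_{2n})$ with $b_0=b_{2n}=a_0$ and arbitrary intermediate labels. Let $B_j$ act on $b_j$ by (3.3). For a permutation $\tau$, let $B_\tau$ be the product of the $B_j$ along a reduced word. Put
$$\mathfrak S=\sum_{\tau\in S_{2n}}B_\tau,\qquad u_{\mathbf b}=\prod_{j=1}^n\delta_{b_{2j},a_0}f_{a_0b_{2j-1}},\qquad\mu_{\mathbf a}=\frac{(\mathfrak Su)_{\mathbf a}}{n!\,(1+e^{-2\pi ih})^n}.\tag{4.2}$$
For paths of odd length, put $\mu_{\mathbf a}=0$.

The operator $\mathfrak S$ is the braided symmetrizer of Bożejko and Speicher [16]. That braiding data govern real-time thermal correlators of rational theories was observed in [17].

**Theorem 2.** *Let $E\to\infty$ with $\mathcal A$ fixed and $0<\kappa\le E^{-\delta}$. The distribution of $(E_i-E)/(\lambda w(E))$ over the band converges weakly to the unique law with moments*
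$$M_m=\frac{\sum_{\mathbf a}d_{a_0}^2\,\mu_{\mathbf a}^2}{\sum_{a\in\mathcal A}d_a^2},$$
*where $\mathbf a$ runs over closed paths of length $m$ in $\mathcal A$.*

*If $\mathcal A=\{a\}$ and $C_{aa\phi}\ne0$, this is the law of a product of two independent variables, each with moments $\mu_{(a,\dots,a)}$. Its variance is $1/d_\phi$.*

*Proof.* By Theorem 1 with $\varepsilon<\delta$, it suffices to find the limiting law of $PVP/w$. We have $PVP=\sum_{a,b\in\mathcal A}A_{ba}\otimes A_{ba}$, where $A_{ba}$ is the zero mode of $\psi_{ba}$ at $L_0=E/2$. Hence
$$ {\rm Tr}(PVP)^m=\sum_{\mathbf a}T_{\mathbf a}(E)^2,\qquad T_{\mathbf a}(E)={\rm Tr}\,A_{a_0a_1}\cdots A_{a_{m-1}a_0}.$$
We will show that
$$T_{\mathbf a}(E)=(\mu_{\mathbf a}+o(1))\,w(E)^{m/2}\,n_{a_0}(E).\tag{4.3}$$
The generating function of these traces is
$$\Phi(\beta)=\sum_ET_{\mathbf a}(E)e^{-\beta(E/2-c/24)}=\int\mathcal F_{\mathbf a}\,\frac{d^mx}{(2\pi)^m}.$$

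*Step 1: ordering the insertions.* Let $\beta$ be real. The integral does not depend on how $\beta$ is divided among the $\beta_j$. The bound (3.7) is uniform, so we may let $\beta_2,\dots,\beta_m\to0$. Sorting the points with (3.3) gives
$$\Phi(\beta)=\sum_{\mathbf b}\mathfrak S_{\mathbf{ab}}\int_{0<x_1<\dots<x_m<2\pi}\mathcal F_{\mathbf b}\,\frac{d^mx}{(2\pi)^m}.$$

In the proof of Lemma 4, only patterns with $q=m/2$ contribute at the order (3.8) as $\beta\to0$. These require $m=2n$ and join the points in neighbouring pairs. The pairing that uses the gap across $x=0$ is smaller by a factor $O(\beta)$. So only the pairing $(12)(34)\cdots$ remains, with separations $y_j=x_{2j}-x_{2j-1}$ of order $\beta$.

*Step 2: the dual channel.* By (iii), on the ordered region $\mathcal F_{\mathbf b}$ is a constant linear combination of the blocks
$$\Big(\frac{2\pi}\beta\Big)^{mh}\,{\rm Tr}\prod_j\psi_{e_{j-1}e_j}\,e^{-\frac{2\pi}\beta(x_{j+1}-x_j)(L_0-c/24)},\qquad x_{m+1}=x_1+2\pi .$$
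Fix distinct positions for the pairs, fix the ratios $y_j/\beta$, and let $\beta\to0$. Each long gap projects onto a lowest-weight state. Only the block with the vacuum in all long gaps survives, and it is asymptotic to
$$e^{\pi^2c/6\beta}\prod_{j=1}^n\Big(\frac{\pi/\beta}{\sinh(\pi y_j/\beta)}\Big)^{2h}.$$

To find its coefficient, multiply the expansion of $\mathcal F_{\mathbf b}$ by $\prod y_j^{2h}$ and let all $y_j\to0$ at fixed $\beta$. The leading operator product is
$$\psi_{ab}(x)\psi_{ba'}(x+y)\sim\delta_{aa'}f_{ab}\,e^{i\pi h}y^{-2h},$$
so the direct channel gives $e^{in\pi h}u_{\mathbf b}\chi_{a_0}(\beta)$. The dual channel gives a combination of the characters $\chi_e(4\pi^2/\beta)$. Only the surviving block contributes to $e=0$, and it does so with factor $f_{0\phi}^n=1$. Its coefficient is therefore $e^{in\pi h}u_{\mathbf b}S_{0a_0}$.

We now integrate, using (3.7) for dominated convergence. The ordered positions of the pairs give $1/n!$. Each separation gives
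$$\frac{e^{i\pi h}}{2\pi}\int_0^\infty\Big(\frac{\pi/\beta}{\sinh(\pi y/\beta)}\Big)^{2h}dy=\frac{\sigma(\beta)^2}{1+e^{-2\pi ih}},$$
where
$$\sigma(\beta)^2=\frac{\Gamma(h)}{2\sqrt\pi\,\Gamma(h+\frac12)}\Big(\frac\pi\beta\Big)^{2h-1}.$$
Thus $\Phi/(\sigma^m\chi_{a_0})\to\mu_{\mathbf a}$ as $\beta\downarrow0$.

*Step 3: a single level.* By Lemma 4, this ratio is holomorphic and bounded for small $\beta$ with $|\arg\beta|<\pi/4$. By Montel's theorem it has the same limit uniformly in smaller sectors.

Extract $T_{\mathbf a}(E)$ by integrating along $\beta=\beta_E+it$, $|t|\le\pi$. Put $\Lambda_0=2\pi/\beta_E$. On this contour,
$$\Lambda=\frac{\Lambda_0}{1+t^2/\beta_E^2}\quad(|t|\le\beta_E),\qquad\Lambda\le\frac{\Lambda_0}2\quad(|t|\ge\beta_E).$$
Indeed, modular transformations with lower-left entry of modulus at least 2 give at most $\Lambda_0/4$. Among the others, $S$ gives the largest value when it matters, namely the first expression.

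Lemma 4 then makes the range $|t|>\beta_E^{4/3}$ negligible. In the remaining range, $\Phi=(\mu_{\mathbf a}+o(1))\sigma(\beta_E)^m\chi_{a_0}$. The Gaussian saddle integral for $\chi_{a_0}$ is comparable to the integral of its modulus, and it equals $n_{a_0}(E)(1+o(1))$. Since $\sigma(\beta_E)^2=w(E)$, this proves (4.3).

*Step 4: the limiting law.* Equations (4.3) and (3.1) give the moments $M_m$. The $B_j$ are unitary and $\|u\|=1$, so
$$|\mu_{\mathbf a}|\le\frac{(2n)!}{n!\,(2\cos\pi h)^n},\qquad M_m\le C^mm! .$$
The moments therefore determine the law, and weak convergence follows.

For $\mathcal A=\{a\}$ we have $PVP=A_{aa}\otimes A_{aa}$, which gives the product form. For $n=1$ we have $B_1u=e^{-2\pi ih}u$, so $\mu_{(a,a,a)}=f_{aa}=d_\phi^{-1/2}$. ∎

When $M_2>0$, the band width is of order $\kappa$. On the curve $mR=E^\zeta$ it scales as $E^{-(2-\Delta)(\zeta_c-\zeta)}$. In this sense the exponent in (4.1) is sharp: the width stops being power-law small as $\zeta$ approaches $\zeta_c$.

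In the opposite limit, $R\to0$ at fixed $E$, a band with $\mathcal A=\{a\}$ and $C_{aa\phi}\ne0$ has levels $E+\lambda\alpha_i\alpha_j+O(\lambda^2)$. Here $\alpha_i$ are the eigenvalues of $A_{aa}$, and by (4.3) a positive fraction of them are nonzero at large $E$. Proposition 1 applies to these levels. It gives a mechanism, independent of integrability, for Poisson-like behaviour at small volume, although it does not prove Poisson statistics.

### 4.3 Tricritical Ising model

The six weights of $M_{4,5}$ are distinct modulo 1, so every band comes from a single module.

For the integrable perturbation $\phi_{1,2}$ we have $h=1/10$, $\zeta_c=2/9$ and $d_\phi=\varphi=(1+\sqrt5)/2$. The only nonzero diagonal structure constant is in the module with $h_a=3/80$. Its bands have a limiting shape with r.m.s. width
$$|\lambda|\,w(E)/\sqrt\varphi\ \propto\ E^{-2/5}.$$
The other bands have width $O(E^{-4/5+\varepsilon})$.

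The fourth moment can be computed by hand. Here $B_j=q+q^{-1}e_j$ with $q=e^{2\pi i/5}$, where the $e_j$ are Temperley–Lieb generators with loop weight $\varphi$. Put $v=e_2u$. Then
$$e_1u=e_3u=\varphi u,\qquad e_1v=e_3v=u,\qquad e_2v=\varphi v .$$
The symmetrizer factorizes as
$$\mathfrak S=(1+B_2+B_1B_2+B_3B_2+B_1B_3B_2+B_2B_1B_3B_2)(1+B_1)(1+B_3).$$
The last two factors, acting on $u$, cancel $(1+e^{-2\pi ih})^2$ in (4.2). The six terms of the first factor send $u$ to
$$u,\quad qu+q^{-1}v,\quad v,\quad v,\quad qv+q^{-1}u,\quad u .$$
On the constant path both $u$ and $v$ equal $1/\varphi$. Hence $\mu=(2+q+q^{-1})/\varphi=\varphi$, and
$$M_2=\varphi^{-1},\qquad M_4=\varphi^2,\qquad M_4/M_2^2=\varphi^4\approx6.85 .$$

For the non-integrable perturbation $\phi_{2,2}$, $\mathbb Z_2$ symmetry gives $PWP=0$. All bands then have width $O(E^{-37/40+\varepsilon})$, and $\zeta_c=37/154$.

For the non-integrable combination $\phi_{1,2}+\phi_{2,2}$ at fixed couplings, only $\phi_{1,2}$ contributes to $PWP$. By Theorem 1, its broad bands have exactly the same limiting shape as in the integrable theory.

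The data of [2] are not in the asymptotic regime. With $g=0.0928$, $mR=18.9$ and $E\approx20$, one finds $\lambda w\approx1.3$, comparable to the distance between conformal levels. Our theorems therefore do not contradict those histograms. They show what the histograms become when higher levels are included at the same volume.

### 4.4 Tetracritical Ising model

In $M_{5,6}$, both $\phi_{1,2}$ and $\phi_{2,2}$ are odd under $\mathbb Z_2$. The only modules that share a band have weights $\{0,3\}$ or $\{2/5,7/5\}$, and all four are even. So $PWP=0$ in every band.

For the integrable $\phi_{1,2}$, the band width is $O(E^{-3/4+\varepsilon})$ and $\zeta_c=3/14$. For the non-integrable $\phi_{2,2}$, the width is $O(E^{-19/20+\varepsilon})$ and $\zeta_c=19/78$. In both cases $g(s)\to\delta(s)$ under smooth unfolding.

## 5 Conclusions

For unitary minimal models perturbed by order parameter fields, the high-energy spectrum in any fixed volume consists of narrow bands. First-order degenerate perturbation theory locates their levels to accuracy $\kappa^2E^\varepsilon$, apart from a fraction smaller than any power of $E$. The bands are controlled by $(mR)^{2-\Delta}E^{-(1-\Delta)/2}$ rather than by $mR$ alone, and their first-order shape is fixed by braiding data.

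A spacing test of integrability at high energy must therefore use spacing ratios, or unfold each band separately. Theorem 2 supplies the limiting distribution needed for this when the first-order splitting is nonzero.

Three questions are not settled here: the statistics of individual spacings at finite $R$ after such an unfolding, the shape of bands that split only at second order, and the behaviour for $\kappa\gtrsim1$, where we expect the bands to merge.

## References

1. M. V. Berry and M. Tabor, Proc. R. Soc. A 356 (1977) 375; O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. 52 (1984) 1.
2. G. P. Brandino, R. M. Konik and G. Mussardo, arXiv:1004.4844.
3. M. Srdinšek, T. Prosen and S. Sotiriadis, arXiv:2012.08505.
4. L. V. Delacrétaz, A. L. Fitzpatrick, E. Katz and M. T. Walters, arXiv:2207.11261.
5. D. Szász-Schagrin, B. Pozsgay and G. Takács, arXiv:2103.06308; B. Fitos and G. Takács, arXiv:2305.02666.
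6. F. M. Haehl and M. Rozali, arXiv:2611.26694.
7. E. M. Brehm, D. Das and S. Datta, arXiv:1804.07924; M. Beşken, S. Datta and P. Kraus, arXiv:1907.06661.
8. A. Weinstein, Duke Math. J. 44 (1977) 883.
9. T. Tkocz, M. Smaczyński, M. Kuś, O. Zeitouni and K. Życzkowski, Random Matrices Theory Appl. 1 (2012) 1250009.
10. G. Moore and N. Seiberg, Commun. Math. Phys. 123 (1989) 177.
11. B. Gui, arXiv:1712.04931; J. E. Tener, arXiv:1910.08257.
12. Y.-Z. Huang, Commun. Contemp. Math. 7 (2005) 649; Y.-Z. Huang and L. Kong, Trans. Amer. Math. Soc. 362 (2010) 3027.
13. A. Wassermann, Invent. Math. 133 (1998) 467.
14. C. J. Fewster and S. Hollands, Rev. Math. Phys. 17 (2005) 577; S. Carpi, Y. Tanimoto and M. Weiner, arXiv:2103.16475.
15. P. Goddard, A. Kent and D. Olive, Commun. Math. Phys. 103 (1986) 105.
16. M. Bożejko and R. Speicher, Math. Ann. 300 (1994) 97.
17. Y. Gu and X.-L. Qi, arXiv:1602.06543; P. Caputa, T. Numasawa and A. Veliz-Osorio, arXiv:1602.06542.
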